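\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.2cm,bottom=2.2cm,left=3cm,right=3cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\bx}{\mathbf{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{Irreducible Rational Integrals of Magnetic Geodesic Flows on the Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct real analytic magnetic geodesic flows on the two-torus that have, on an energy level, a first integral rational in the momenta and no nonconstant polynomial one. The least degree of a rational integral of such a flow can be arbitrarily large.
\end{abstract}

\parskip 1ex

\section{Introduction}

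A metric $\Lambda(dx^2+dy^2)$ and a one-form $A=A_1dx+A_2dy$ on $\T=\mathbb{R}^2/\mathbb{Z}^2$ define a magnetic geodesic flow with magnetic field $dA$. It is the Hamiltonian flow of
\begin{equation}\label{ham}
H=\frac{(p_1-A_1)^2+(p_2-A_2)^2}{2\Lambda}
\end{equation}
on $T^*\T$. Its dynamics depends on the energy, and its integrability is usually studied on a single level $\mathcal{E}=\{H=\frac12\}$. If $\Lambda$ and $A$ depend on one coordinate, there is an integral linear in the momenta. Flows with a quadratic integral on $\mathcal{E}$ and a nonzero field were found in \cite{DGRW}, and by Agapov, Bialy and Mironov \cite{ABM} as deformations of Liouville metrics. Polynomial integrals of higher degree lead to semi-Hamiltonian systems of hydrodynamic type \cite{BM}; see also \cite{AV, Ta}.

Integrals that are rational in the momenta go back to Darboux. Kozlov \cite{Ko} proved that geodesic flows with rational integrals of any prescribed degree exist locally. Explicit fractional-linear integrals, for metrics on the plane or on domains in it, were given in \cite{AS}, and Kruglikov \cite{Kr} showed that some such integrals are merely ratios of polynomial ones. Rational integrals of magnetic flows on an energy level were studied in \cite{Ag2, APS}, and local examples were constructed in \cite{APS}. On the torus the known results are restrictions. They concern natural systems with an integral of small degree \cite{Ag1} or with a trigonometric polynomial potential \cite{Co}. These works leave open the global existence problem: \emph{can a geodesic or magnetic geodesic flow on the torus have a rational integral without having a polynomial one?} As far as we know, no such flow has been found, in any degree. We show that for magnetic flows the answer is yes. The case $dA\equiv0$ is not settled here.

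By a \emph{polynomial integral} we mean a function on $\mathcal{E}$ that is constant along trajectories and is a polynomial in $p_1,p_2$ with continuous coefficients on $\T$. A \emph{rational integral} is a quotient $P/Q$ that is constant along trajectories in $\mathcal{E}$ wherever $Q\ne0$. Here $P,Q$ are polynomials in $p_1,p_2$ with real analytic coefficients on $\T$, and $Q\not\equiv0$ on $\mathcal{E}$. Its \emph{degree} is the least value of $\max(\deg P,\deg Q)$ among such representations.

\begin{thm}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, and let $R(y)$ be a positive, nonconstant, real analytic function of period $1$. Then there is a real analytic family $(\Lambda_\ve,A_\ve)$ on $\T$, $|\ve|<\ve_0$, which equals $(R(y)^2,0)$ at $\ve=0$, such that for $\ve\neq0$ the magnetic field is not identically zero and the flow on $\mathcal{E}$ has these properties.
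\begin{itemize}
\item[(i)] It has a nonconstant rational integral
\begin{equation}\label{main}
F=c\,\frac{L_1^{\,2n-1}L_2^{\,n}}{L_3^{\,2n-1}L_4^{\,n}},\qquad L_j=p_2+a_jp_1+b_j,
\end{equation}
where $c,a_j,b_j$ are real analytic functions on $\T$. The numerator and the denominator have no common zero on $\mathcal{E}$.
\item[(ii)] Every rational integral is a rational function of $F$ with constant coefficients. The least degree of a nonconstant rational integral is $3n-1$.
\item[(iii)] Every polynomial integral is constant.
\end{itemize}
\end{thm}

Taking $R$ close to $1$, we get examples arbitrarily close to the flat torus with no field. By (i), $F$ is a real analytic map from the whole of $\mathcal{E}$ to $\mathbb{RP}^1$.

The proof treats the complexified fibres of $\mathcal{E}$ as a family of rational curves with three moving branch points. The description of hydrodynamic systems by such families is due to Gibbons and Tsarev \cite{GT}. We find the motion of the branch points by Tsarev's generalized hodograph method \cite{Ts}, in the form given to it by Krichever \cite{Kri}. The new ingredients are a periodic analytic potential with an algebraic action integral, and a way of inserting its resonance into the flow for only one of two opposite directions of motion.

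We construct the potential in Sec.\,\ref{sec-2}. In Sec.\,\ref{sec-3} we introduce the curves and solve the hodograph equations. Sec.\,\ref{sec-4} contains the proof of the Main Theorem, and Sec.\,\ref{sec-5} discusses the case of zero field.

\section{A potential with an algebraic action integral}\label{sec-2}

For an integer $n\geq2$ we put
\[
m=2n-1,\qquad \beta=\frac nm=\frac12+\frac1{2m}.
\]
Given a function $u:\mathbb{R}\to[0,1]$ of period $1$, we consider
\begin{equation}\label{chi}
\chi_\ve(s)=\int_0^1\sqrt{s^2-\ve^2u(\xi)}\,d\xi,\qquad |s|>|\ve|,
\end{equation}
where the root behaves like $s$ at infinity. This function is odd in $s$, and $\chi_0(s)=s$.

\begin{lemma}\label{lem-1}
For all sufficiently large $n$ there is a nonconstant real analytic $u$ as above such that $z=\chi_\ve(s)$ satisfies
\begin{equation}\label{alg}
\frac{2z^2-\beta\ve^2}{2z^2+\beta\ve^2}=\Big(1-\frac{\ve^2}{s^2}\Big)^{\beta}.
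\end{equation}
\end{lemma}

\begin{proof}
Put $q=1-\ve^2/s^2$ and
\[
f(q)=\Big((1-q)\,\frac{1+q^\beta}{1-q^\beta}\Big)^{1/2}.
\]
Then \eqref{alg} follows from the identity
\begin{equation}\label{goal}
\sqrt{\beta/2}\;f(q)=\int_0^1\sqrt{1-u(\xi)+q\,u(\xi)}\;d\xi .
\end{equation}
To obtain it we write $f$ as an average of the functions $\sqrt{q+\sigma}$, $\sigma>0$, and prove that the density is positive.

\emph{Step 1: the density.} For the moment let $\beta=\frac12+\delta$ be a complex parameter with $|\delta|\le\delta_0$, where $\delta_0\le\frac1{16}$ is small. On the sector $|\arg q|\le\frac{3\pi}2$ of the Riemann surface of $\log q$, the radicand of $f$ is holomorphic and has no zeros. So $f$ is holomorphic there in $q$ and $\delta$, and we choose the branch that equals $1+\sqrt q$ for $\delta=0$. Uniformly in the sector and in $\delta$,
\begin{equation}\label{asym}
f(1/q)=q^{-1/2}f(q),\qquad f(q)=1+q^\beta+O(|q|^{7/8})\quad(q\to0).
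\end{equation}
Hence the Mellin transform
\[
\hat f(\nu)=\int_0^\infty\big(f(q)-1-\sqrt q\big)\,q^{-\nu-1}dq
\]
converges for $\frac1{16}<\Re\nu<\frac7{16}$, satisfies $\hat f(\frac12-\nu)=\hat f(\nu)$, and vanishes for $\delta=0$. It continues meromorphically up to $\Re\nu<\frac78$, with polar part $(\beta-\nu)^{-1}-(\frac12-\nu)^{-1}$. On the line $\Re\nu=\frac34$ this continuation is the Mellin transform of $f-1-q^\beta$. Rotating the ray of integration to $\arg q=\pm\frac{3\pi}2$ gives
\[
\hat f(\nu)=O\big(e^{-3\pi|\Im\nu|/2}\big),\qquad \tfrac14\le\Re\nu\le\tfrac34,\quad|\Im\nu|\ge1,
\]
uniformly in $\delta$.

The entire function
\[
M(\nu)=\frac{2\sqrt\pi\,\nu}{\Gamma(\nu-\frac12)\Gamma(1-\nu)}
=-\pi^{-3/2}\,\Gamma(1+\nu)\Gamma(\tfrac32-\nu)\sin2\pi\nu
\]
satisfies $M(\frac12-\nu)=M(\nu)$ and $M(\beta)=\delta+O(\delta^2)$. It is $O(|\nu|^{3/2}e^{\pi|\Im\nu|})$ at infinity in the strip above. We can therefore define
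\begin{equation}\label{rho}
\rho(\sigma)=\frac1{2\pi i}\int_{\Re\nu=1/4}M(\nu)\hat f(\nu)\,\sigma^{\nu-3/2}d\nu,\qquad\sigma>0.
\end{equation}
This function is analytic in $\sigma$, holomorphic in $\delta$, and real for real $\delta$. The symmetries of $M$ and $\hat f$ give
\begin{equation}\label{sym}
\rho(1/\sigma)=\sigma^{5/2}\rho(\sigma).
\end{equation}
Moving the contour to the right and using $M(\frac12)=0$, we find
\begin{equation}\label{shift}
\rho(\sigma)=M(\beta)\sigma^{\beta-3/2}+\frac1{2\pi i}\int_{\Re\nu=3/4}M(\nu)\hat f(\nu)\,\sigma^{\nu-3/2}d\nu .
\end{equation}
The last term is $O(\sigma^{-3/4})$ uniformly in $\delta$ and vanishes at $\delta=0$. By the Schwarz lemma it is bounded by a constant times $|\delta|\sigma^{-3/4}$.

Now let $\delta>0$. Euler's beta integral gives
\[
\frac12\int_0^\infty\frac{M(\nu)\sigma^{\nu-3/2}}{\sqrt{q+\sigma}}\,d\sigma=\nu q^{\nu-1},\qquad\tfrac12<\Re\nu<1 .
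\]
Applying this to \eqref{shift} and using Mellin inversion, we obtain
\[
\frac12\int_0^\infty\frac{\rho(\sigma)\,d\sigma}{\sqrt{q+\sigma}}=\beta q^{\beta-1}+(f-1-q^\beta)'=f'(q).
\]
By \eqref{sym} and \eqref{shift}, $\rho=O(\sigma^{\beta-3/2})$ at $0$ and $\rho=O(\sigma^{-1-\beta})$ at $\infty$. So $(1+\sqrt\sigma)\rho$ is integrable, and the two sides of
\begin{equation}\label{rep}
f(q)=\int_0^\infty\sqrt{q+\sigma}\,\rho(\sigma)\,d\sigma
\end{equation}
differ by a constant. As $q\to+\infty$, each side is a multiple of $\sqrt q$ plus $o(1)$. The constant is therefore zero, and \eqref{rep} holds.

\emph{Step 2: positivity.} By \eqref{shift} and the bound on its last term, there is $\sigma_0>0$, independent of $\delta$, such that $\rho>0$ on $(0,\sigma_0]$ for all small $\delta>0$. Next, at $\delta=0$ we have
\[
\p_\delta f=\frac{\sqrt q\,\log q}{1-\sqrt q},\qquad
\p_\delta\hat f=-\frac{4\pi^2}{\sin^22\pi\nu},\qquad
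M\,\p_\delta\hat f=\frac{4\sqrt\pi\,\Gamma(1+\nu)\Gamma(\frac32-\nu)}{\sin2\pi\nu}.
\]
The Mellin transform of $\sqrt q/(1+\sqrt q)$ is $2\pi/\sin2\pi\nu$, and
\[
\int_0^\infty\frac{q^\nu\,dq}{(q+\sigma)^{5/2}}=\frac{\Gamma(1+\nu)\Gamma(\frac32-\nu)}{\Gamma(\frac52)}\,\sigma^{\nu-3/2}.
\]
Hence \eqref{rho} gives
\[
\p_\delta\rho(\sigma)\big|_{\delta=0}=\frac32\int_0^\infty\frac{\sqrt q}{1+\sqrt q}\,\frac{dq}{(q+\sigma)^{5/2}}>0 .
\]
Since $\rho=0$ at $\delta=0$, it follows that $\rho>0$ on $[\sigma_0,1]$ for small $\delta>0$. By \eqref{sym}, $\rho>0$ everywhere. We now fix $\beta=n/m$ with $n$ so large that this holds.

\emph{Step 3: the potential.} Near $q=0$ there is a convergent expansion
\[
f=1+\sum_{j\ge n}c_jq^{j/m},\qquad c_n=1 .
\]
Taking the imaginary part of \eqref{rep} on the negative axis, we get for small $t>0$
\[
\sum_{j\ge n}c_j\sin\frac{\pi j}m\;t^{j/m}=\int_0^t\sqrt{t-\sigma}\,\rho(\sigma)\,d\sigma .
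\]
For real $\nu>\frac12$ we have $\int_0^t\sqrt{t-\sigma}\,M(\nu)\sigma^{\nu-3/2}d\sigma=t^\nu\sin\pi\nu$ and $M(\nu)=O(\nu^{3/2})$. The Abel transform is injective, so for small $\sigma$
\begin{equation}\label{series}
\rho(\sigma)=\sum_{j\ge n}c_jM(j/m)\,\sigma^{j/m-3/2},
\end{equation}
and this series converges. Define
\[
\xi(\sigma)=\frac12\sqrt{\beta/2}\int_0^\sigma\sqrt{1+t}\,\rho(t)\,dt .
\]
By Step 2, \eqref{rep} and $f(1)^2=2/\beta$, this is an analytic diffeomorphism of $(0,\infty)$ onto $(0,\frac12)$.

Put $v=\sigma^{1/(2m)}$. The $j$-th term of \eqref{series} contributes to $\xi$ the powers $v^{2j-m+2ml}$, $l\geq0$. These are odd, and the lowest one is $v^{2n-m}=v$. Thus $\xi$ is an odd analytic function of $v$ with nonzero derivative at $0$, and $\sigma=v^{2m}$ extends to an even analytic function of $\xi$ near $0$. By \eqref{sym} we have $\xi(1/\sigma)=\frac12-\xi(\sigma)$, so $1/\sigma$ extends to an even analytic function of $\xi-\frac12$.

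It follows that $u=1/(1+\sigma)$ extends to an even real analytic function of $\xi$ of period $1$, with range $[0,1]$. Since $1-u+qu=(q+\sigma)/(1+\sigma)$, formula \eqref{rep} turns into \eqref{goal}.
\end{proof}

From now on $n$ and $u$ are as in Lemma \ref{lem-1}.

\section{A family of rational curves and the hodograph equations}\label{sec-3}

Choose $\varrho>0$ and concentric open discs $D'\Subset D$, centred on the real axis, with
\[
R(\mathbb{R})\subset D',\qquad D\subset\{\Re z>2\varrho\}.
\]
For $a,b\in D'$, the part of the compactified conic $w^2=(a-z)(b+z)$ lying over $\hat{\mathbb{C}}\setminus(\overline{D'}\cup-\overline{D'})$ does not depend on $a,b$. We call it $Y$. It has two points $o,o'$ over $z=0$ and two points $\infty_\pm$ over $z=\infty$. We normalize the function $w_{a,b}=\sqrt{(a-z)(b+z)}$ on $Y$ by $w_{a,b}(o)=\sqrt{ab}$, and label the points at infinity so that $w_{a,b}\sim\pm iz$ at $\infty_\pm$.

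Let $U_\pm\subset Y$ be the annulus lying over $\pm(D\setminus\overline{D'})$. For small $\ve$, the map $z=\chi_\ve(s)$ embeds the annulus $\varrho/2<|s|<\varrho$ in the sheet of $Y$ through $o$. Denote its image by $U_0$. Let $X$ be the surface obtained from $Y$ by deleting the closed disc around $o$ bounded by the image of the circle $|s|=\varrho/2$. Nothing is deleted around $o'$. The surface $X$ is connected, and its three ends are $U_0,U_+,U_-$.

We close these ends by discs that depend on $\xi=(\xi_0,\xi_+,\xi_-)\in\mathbb{R}^3$. Put
\begin{align*}
&e_0=s^2,&&B_0=\{|e|<\varrho^2\},&&r_0=\ve^2u(\xi_0),\\
&e_\pm=\mp z,&&B_\pm=-D,&&r_\pm=-R(\xi_\pm).
\end{align*}
For $k\in\{0,+,-\}$ the function
\[
\eta_k=\sqrt{e_k-r_k}
\]
is single valued on $U_k$. We fix the signs by $\eta_0\approx s$, $\eta_+=w_{a,b}/\sqrt{b+z}$ and $\eta_-=w_{a,b}/\sqrt{a-z}$, where $a=R(\xi_+)$ and $b=R(\xi_-)$. The function $\eta_k$ identifies $U_k$ with a collar of the boundary of the disc
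\[
\Delta_k=\{\eta\in\mathbb{C}:\ \eta^2+r_k\in B_k\},
\]
which is the double cover of $B_k$ branched at $r_k$. Gluing, we obtain a compact Riemann surface of genus zero,
\[
C=C(r,\ve)=X\cup\Delta_0\cup\Delta_+\cup\Delta_- .
\]
For fixed $\ve$, the part $X$ is common to all these surfaces. A holomorphic function of $e_k\in B_k$ is an even function of $\eta_k$, and it is holomorphic on $\Delta_k$ for \emph{every} value of $r_k$.

For real parameters, complex conjugation of $z,w,\eta_k$ defines an antiholomorphic involution $\tau$ of $C$. It interchanges $\infty_+$ and $\infty_-$, and its fixed points form a circle. We call these points real, and we call a function $S$ real if $S\circ\tau=\bar S$. For $\ve=0$, $C$ is the conic $w^2=(a-z)(b+z)$.

\begin{lemma}\label{lem-2}
Given numbers $x,y$ and holomorphic functions $\theta_k$ on $U_k$, there is a unique function $S$, holomorphic on $X\setminus\{\infty_\pm\}$, such that
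\begin{itemize}
\item[(a)] $S=(x\pm iy)z+c_\pm+O(z^{-1})$ at $\infty_\pm$, with $c_++c_-=0$;
\item[(b)] $S-\theta_k$ extends holomorphically from $U_k$ to $\Delta_k$ for each $k$.
\end{itemize}
It is real if the data are real. If the $\theta_k$ depend analytically on the parameters, then so do $S$ and the extensions in {\rm(b)}.
\end{lemma}

\begin{proof}
The difference of two solutions is holomorphic on $C$ and takes opposite values at $\infty_\pm$, so it is zero. Uniqueness implies reality. For existence, take a global coordinate on $C\cong\hat{\mathbb{C}}$. The sum of the Cauchy integrals of the $\theta_k$ along circles in the $U_k$, suitably oriented, satisfies (b). Adding a rational function with at most simple poles at $\infty_\pm$ gives (a).

The gluing also makes sense for complex parameters near the real ones, and it gives a proper holomorphic submersion whose fibres are Riemann spheres. By the Fischer--Grauert theorem \cite{FG}, a proper holomorphic submersion with mutually isomorphic fibres is locally trivial. So the global coordinate can be chosen to depend holomorphically on the parameters, and the last assertion follows.
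\end{proof}

For $t\in\mathbb{R}$, let $W_t$ be the solution with $(x,y)=(0,1)$ and $\theta_k=0$ on the surface with $r_0=0$ and $r_+=r_-=-R(t)$. This surface has the holomorphic involution that lifts $z\mapsto-z$ and fixes $o'$. It interchanges $\infty_\pm$, interchanges $\Delta_\pm$, and acts on $\Delta_0$ by $s\mapsto-s$, because $\chi_\ve$ is odd. By uniqueness it preserves $W_t$. Hence on $U_0$ the function $W_t$ is a holomorphic function of $e_0\in B_0$. The same is true of
\[
K=\int_0^1W_t\,dt .
\]

We now define $S=S(x,y,\xi,\ve)$ by Lemma \ref{lem-2}, taking for $\theta_k$ the functions
\[
\Theta_0=\int_0^{\xi_0}\sqrt{s^2-\ve^2u(t)}\,dt,\qquad\Theta_\pm=\int_0^{\xi_\pm}W_t\,dt .
\]
Their derivatives $\Theta_0'=\eta_0$ and $\Theta_\pm'=W_{\xi_\pm}$ extend holomorphically to $\Delta_0$ and $\Delta_\pm$ respectively. Expand
\[
S-\Theta_k=\sum_{j\ge0}h_{k,j}\,\eta_k^j
\]
at $\eta_k=0$. The coefficients are real analytic functions of $(x,y,\xi,\ve)$. The \emph{hodograph equations} are
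\begin{equation}\label{hod}
h_{0,1}=h_{+,1}=h_{-,1}=0 .
\end{equation}

\begin{lemma}\label{lem-3}
At every solution of \eqref{hod} we have $\p S/\p\xi_l=0$ on $X$ for all $l$. For small $\ve$, the equations \eqref{hod} have a real analytic solution $\xi(x,y,\ve)$ such that $\xi_0-x$ and $\xi_\pm-y$ are functions on $\T$ that vanish for $\ve=0$.
\end{lemma}

\begin{proof}
Differentiate $S$ at a fixed point of $X$. Since $\p\eta_k/\p\xi_k=-r_k'/(2\eta_k)$, the derivative extends meromorphically to $\Delta_k$, where
\begin{equation}\label{der}
\frac{\p S}{\p\xi_l}=\sum_j\frac{\p h_{k,j}}{\p\xi_l}\eta_k^j
+\delta_{kl}\Big(\Theta_k'-\frac{r_k'}2\sum_jj\,h_{k,j}\,\eta_k^{j-2}\Big).
\end{equation}
If \eqref{hod} holds, the right-hand side has no pole. By (a), $\p S/\p\xi_l$ has no poles at $\infty_\pm$ either, and it takes opposite values there. So it vanishes.

Next we check periodicity. By \eqref{chi}, the shift $\xi_0\mapsto\xi_0+1$ adds $\chi_\ve(s)=z$ to $\Theta_0$. The shift $\xi_\pm\mapsto\xi_\pm+1$ adds $K$ to $\Theta_\pm$. Neither shift changes $C$. Moreover, $z$ is a holomorphic function of $e_\pm$, and $K$ is a holomorphic function of $e_0$. Uniqueness in Lemma \ref{lem-2} gives
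\begin{equation}\label{per}
\begin{aligned}
S(x+1,y,\xi_0+1,\xi_+,\xi_-)&=S(x,y,\xi)+z,\\
S(x,y+1,\xi_0,\xi_++1,\xi_-+1)&=S(x,y,\xi)+K .
\end{aligned}
\end{equation}
Under these two translations each $S-\Theta_k$ changes by an even function of $\eta_k$. So the functions $h_{k,1}$ are invariant.

Let $\ve=0$. Then $\Theta_0=\xi_0z$ and $W_t=w_{R(t),R(t)}$. On the plane $\xi_0=x$, $\xi_\pm=y$ we have
\[
S=xz+\int_0^y\sqrt{R(t)^2-z^2}\,dt .
\]
Each $S-\Theta_k$ is then even in $\eta_k$, so $h_{k,1}=h_{k,3}=0$. In particular \eqref{hod} holds, and the left-hand side of \eqref{der} vanishes. The coefficient of $\eta_k$ in \eqref{der} gives
\[
\Big(\frac{\p h_{k,1}}{\p\xi_l}\Big)=-\operatorname{diag}\big(1,\sqrt{2R(y)},\sqrt{2R(y)}\big).
\]
This matrix is invertible, and the plane is compact modulo the translations in \eqref{per}. The analytic implicit function theorem completes the proof.
\end{proof}

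\section{Proof of the Main Theorem}\label{sec-4}

Substitute the solution of Lemma \ref{lem-3} into $S$ and $C$. For $\bx=(x,y)$ we obtain a function $\mathcal{S}(\bx;\zeta)$ of $\zeta\in X$, and a curve $C_\bx\supset X$ that depends only on the point $\bx\in\T$. We decrease $\ve_0$ whenever necessary.

\subsection*{The magnetic system}

Put $p_1=\p_x\mathcal{S}$ and $p_2=\p_y\mathcal{S}$. By Lemma \ref{lem-3}, these are the partial derivatives of $S$ at fixed $\xi$. They are therefore the solutions of Lemma \ref{lem-2} with $\theta_k=0$ and with $(x,y)$ replaced by $(1,0)$ and $(0,1)$. Thus $p_1,p_2$ are real meromorphic functions on $C_\bx$, periodic in $\bx$, whose only poles are
\[
p_1\sim z,\qquad p_2\sim\pm iz\qquad\text{at }\infty_\pm .
\]
The function $p_1-ip_2$ has a single simple pole, at $\infty_+$, so it is a global coordinate on $C_\bx$. Write its value at $\infty_-$ as $A_1-iA_2$ with real $A_1,A_2$. By reality, $p_1+ip_2$ has its only pole at $\infty_-$ and equals $A_1+iA_2$ at $\infty_+$. Hence
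\[
\Lambda=(p_1-A_1)^2+(p_2-A_2)^2
\]
has no poles and is constant on $C_\bx$. Evaluating it at a real point shows that it is positive.

This defines real analytic functions $\Lambda,A_1,A_2$ of $\bx\in\T$ and $\ve$. For $\ve=0$ we have $p_1=z$ and $p_2=\sqrt{R(y)^2-z^2}$, so $\Lambda=R(y)^2$ and $A=0$. Define $H$ by \eqref{ham}. The map $(p_1,p_2)$ identifies $C_\bx$ with the projective complexification of the fibre of $\mathcal{E}$ over $\bx$, and it identifies the real points with that fibre. A polynomial in the momenta becomes a meromorphic function on $C_\bx$ with poles only at $\infty_\pm$.

For a real point $\zeta\in X$, the form $d\mathcal{S}(\,\cdot\,;\zeta)$ is a closed real one-form on $\T$ whose graph $\mathcal{T}_\zeta$ lies in $\mathcal{E}$. By Hamilton--Jacobi theory, $\mathcal{T}_\zeta$ is an invariant torus.

We will need to know that many of these tori are minimal. Let $\zeta$ be real and close to $o'$, and use $z$ as its coordinate. Consider the closed form
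\[
\alpha=\p_z\,d\mathcal{S}=\p_zp_1\,dx+\p_zp_2\,dy .
\]
It has no zeros, because $p_1-ip_2$ is a coordinate on $C_\bx$. Differentiating $H=\frac12$ in $z$ shows that $\alpha$ annihilates the velocity, which never vanishes. So the trajectories on $\mathcal{T}_\zeta$ project onto the leaves of $\alpha$. By \eqref{per}, the periods of $\alpha$ are $1$ and $dK/dz$, and all the leaves are dense when $dK/dz$ is irrational. The function $dK/dz$ is nonconstant on $X$, since it tends to $\pm i$ at $\infty_\pm$. We conclude:
\begin{equation}\label{dense}
\parbox{0.82\textwidth}{the set $X_0$ of real $\zeta\in X$ for which every trajectory on $\mathcal{T}_\zeta$ is dense in $\mathcal{T}_\zeta$ has an accumulation point in $X$.}
\end{equation}

\subsection*{The rational integral}

Let $\ve\ne0$, and put
\begin{equation}\label{defF}
Z=\frac{2z^2-\beta\ve^2}{2z^2+\beta\ve^2},\qquad
F=\begin{cases}Z^m&\text{on }X\cup\Delta_+\cup\Delta_-,\\[2pt]
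(1-\ve^2/e_0)^n&\text{on }\Delta_0 .\end{cases}
\end{equation}
The two expressions agree on $U_0$ by Lemma \ref{lem-1}, since $m\beta=n$. So $F$ is a real meromorphic function on each $C_\bx$, and its restriction to $X$ does not depend on $\bx$.

Near $o'$ and on $\Delta_0$ respectively, consider the quadratic polynomials
\[
\pi_1=2z^2-\beta\ve^2,\quad\pi_3=2z^2+\beta\ve^2,\qquad
\pi_2=\eta_0^2+r_0-\ve^2,\quad\pi_4=\eta_0^2+r_0 .
\]
Their divisors of zeros $E_1,\dots,E_4$ have degree two and are pairwise disjoint. The points of the sheet through $o$ at which $\pi_1$ or $\pi_3$ vanishes were deleted from $X$. Therefore
\[
\operatorname{div}F=mE_1+nE_2-mE_3-nE_4,
\]
and $F$ has degree $2m+2n=6n-2$ on $C_\bx$.

The condition that $L_j=p_2+a_jp_1+b_j$ vanish on $E_j$ is that $L_j$ be divisible by $\pi_j$ in the local coordinate. This is a system of two real linear equations for $a_j,b_j$, with coefficients analytic in $\bx$ and $\ve$. At $\ve=0$ it says that $L_j$ has a double zero at $z=0$, and it has a unique solution because $p_1=z$. So for small $\ve$ the coefficients $a_j,b_j$ are real analytic functions on $\T$. Since $L_j$ has exactly two poles, its divisor of zeros is $E_j$. Comparing divisors gives \eqref{main}, and shows that the numerator $P$ and the denominator $Q$ of \eqref{main} have no common zero on $\mathcal{E}$.

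The function $F$ is constant on each invariant torus $\mathcal{T}_\zeta$. Hence $\dot PQ-P\dot Q$, where the dot denotes the derivative along the flow, vanishes on these tori. They cover an arc of every fibre of $\mathcal{E}$, and $\dot PQ-P\dot Q$ is analytic on the fibre. So it vanishes identically, and (i) is proved.

\subsection*{The other integrals}

Let $\Phi=P/Q$ now denote an arbitrary rational integral, or a polynomial integral with $Q=1$. Write $P_\bx,Q_\bx$ for the corresponding functions on $C_\bx$. The set $\mathcal{U}$ of points $\bx$ with $Q_\bx\not\equiv0$ is open and dense in $\T$.

We claim that for $\zeta\in X_0$ the functions $P$ and $Q$ are linearly dependent on $\mathcal{T}_\zeta$. This is clear if $Q$ vanishes there. Otherwise, take a trajectory through a point with $Q\ne0$, and let $\lambda$ be the value of $\Phi$ at that point. Then $P-\lambda Q$ vanishes on the whole trajectory, by analyticity in time in the rational case and by definition in the polynomial case. The trajectory is dense in $\mathcal{T}_\zeta$, which proves the claim.

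It follows that $P_\bx Q_{\bx'}=P_{\bx'}Q_\bx$ on $X_0$ for all $\bx,\bx'$, and by \eqref{dense} this holds on all of $X$. So there is a meromorphic function $\phi$ on $X$, independent of $\bx$, which coincides with $P_\bx/Q_\bx$ for all $\bx\in\mathcal{U}$.

Consider the odd part of $\phi$ with respect to the double covering $e_k$ of the annulus $U_k$. For $\bx\in\mathcal{U}$ it has the form $\eta_k\,\gamma(e_k)$, with $\gamma$ meromorphic on $B_k$. If it is not zero, its square $(e_k-r_k)\gamma^2$ is a meromorphic function on $B_k$ whose only point of odd order is $r_k(\bx)$. This square does not depend on $\bx$. On the other hand $r_k$ is not constant on $\mathcal{U}$, since $\xi_k$ takes all real values, $u$ and $R$ are nonconstant, and $\ve\neq0$. So the odd part vanishes, and \emph{on each $U_k$ the function $\phi$ is a meromorphic function of $e_k\in B_k$.}

We first use this for $k=\pm$. On $U_\pm$, the function $\phi$ is invariant under the interchange of the two sheets of $Y$. By analytic continuation, it is invariant on the whole connected part of $X$ lying over $|z|>2\varrho$. So it is a function $\phi_1(z)$ there. This function extends meromorphically to $\pm D$, and also to $|z|\le2\varrho$ by means of the sheet through $o'$. Hence $\phi_1$ is rational, and $\phi=\phi_1(z)$ on all of $X$.

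Now take $k=0$. The function $\phi_1(\chi_\ve(s))$ is even in $s$, so $\phi_1$ is even. Thus $\phi_1=\phi_2(Z)$ with $\phi_2$ rational. By \eqref{alg}, the function
\[
\phi_2\big((1-\ve^2/e_0)^\beta\big)
\]
extends to a single valued meromorphic function of $e_0\in B_0$. Continuation around the point $e_0=\ve^2$ gives $\phi_2(e^{2\pi i\beta}Z)=\phi_2(Z)$. Since $n$ and $m=2n-1$ are coprime, $e^{2\pi i\beta}$ is a primitive $m$-th root of unity. Therefore $\phi_2$ is a rational function of $Z^m$, and
\[
\Phi=\phi_3(F)
\]
for a rational function $\phi_3$ with constant coefficients.

If $\Phi$ is nonconstant, its degree on $C_\bx$ is thus at least $6n-2$. A quotient of polynomials of degree at most $d$ in the momenta has degree at most $2d$ on $C_\bx$, so $d\ge3n-1$. The integral \eqref{main} attains this bound, and (ii) is proved.

If $\Phi$ is a polynomial integral, it has no poles on $C_\bx\setminus\{\infty_\pm\}$. Near $\infty_\pm$ we have $F=1-n\ve^2z^{-2}+O(z^{-4})$. So these two points account for only $4$ of the $6n-2$ preimages of the value $1$, and $F$ maps $C_\bx\setminus\{\infty_\pm\}$ onto $\hat{\mathbb{C}}$. Hence $\phi_3$ has no poles and is constant. This proves (iii).

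\subsection*{The magnetic field}

Suppose that $dA\equiv0$ for some small $\ve\ne0$. Then the involution $\iota:p\mapsto2A-p$ maps trajectories to trajectories, reversing time. So $F\circ\iota$ is a rational integral of the same degree as $F$ on each $C_\bx$, and by (ii) it is a M\"obius function of $F$. Thus $\iota$ preserves the local degrees of $F$.

The local degree of $F$ at the points of $E_1$ is $2n-1$. For small $\ve$ these points are close to $p=(0,-R(y))$. Their images under $\iota$ are close to $(0,R(y))$, and so lie in $\Delta_0$. But by \eqref{defF} the local degrees of $F$ on $\Delta_0$ belong to $\{1,2,n,2n\}$, which does not contain $2n-1$. This contradiction completes the proof of the Main Theorem. \hfill$\Box$

\section{Conclusion}\label{sec-5}

We have obtained analytic magnetic flows on the torus whose rational integrals do not reduce to polynomial ones. The theorem has two other interpretations. By the Maupertuis principle, it describes the zero energy level of a particle on the flat torus with potential $-\Lambda/2$ and gyroscopic form $dA$. Also, for small $\ve$ the level $\mathcal{E}$ is the unit cotangent bundle of the Randers metric $\sqrt\Lambda\,|v|+A(v)$, so the theorem applies to the geodesic flow of this Finsler metric.

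The assumption that $n$ is large was used only to prove that the density $\rho$ in Lemma \ref{lem-1} is positive. We have not determined the least degree that an irreducible rational integral on the torus can have.

The magnetic field is essential to the construction. We changed the conic near $o$ and left it intact near $o'$, whereas time reversal interchanges these two points. If the same change is made at both of them, then $\chi_\ve^{-1}(z)^2$ becomes a globally defined function with poles only at $\infty_\pm$, that is, a quadratic integral. This suggests that reversible flows are more rigid.

\begin{conj}
If the geodesic flow of a real analytic Riemannian metric on $\T$ has a nonconstant rational integral on $\mathcal{E}$, then it has a nonconstant polynomial integral on $\mathcal{E}$.
\end{conj}

By the Main Theorem, a proof of this conjecture would have to use the absence of a magnetic field, even for metrics close to a flat one.

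\end{document}
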